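\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb CP}}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\id}{{\rm id}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\p}{{\partial}}
\newcommand{\om}{{\omega}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ga}{{\gamma}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
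\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Hamiltonian diffeomorphisms as homotopy equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,\om)$ be a closed symplectic manifold on which some compatible almost
complex structure has no holomorphic spheres. We prove that every element of
$\pi_k(\Ham(M,\om))$, $k\ge1$, has finite order in the $k$th homotopy group of
the space of all continuous self-maps of $M$. Equivalently, a Hamiltonian
fibration over a sphere with fiber $M$ becomes fiber homotopy trivial after
pullback by a map of nonzero degree. This applies to all minimal symplectic
$4$-manifolds that are not rational or ruled, to projective hypersurfaces of
high degree, and to all symplectically aspherical manifolds. The proof compares,
in the homology of the free loop space, the orbits of a Hamiltonian loop with
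the constant loops. As an application we find projective manifolds whose space
of symplectic forms has a higher homotopy group of infinite rank.
\end{abstract}

\noindent
keywords: Hamiltonian group, Hamiltonian fibration, homotopy equivalence,
free loop space, Floer homology

\section{Introduction}

Throughout, $(M,\om)$ is a closed connected symplectic manifold of dimension
$2n>0$, $\Ham=\Ham(M,\om)$ is its Hamiltonian group, and $\Hh(M)$ is the
component of the identity in the space of continuous maps $M\to M$. Our subject
is the homomorphism
\begin{equation}\label{eq:main}
\pi_k(\Ham)\otimes\Q\;\longrightarrow\;\pi_k(\Hh(M))\otimes\Q .
\end{equation}
The rigidity theorems of Lalonde, McDuff and Polterovich \cite{LMP,Mq,LM} imply
that its image acts trivially on the rational homology of $M$. The right hand
side of (\ref{eq:main}), however, is usually much larger than the part that
homology detects, and those theorems leave open how much of it is reached by
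Hamiltonian diffeomorphisms. The map need not be zero: for $M=S^2$, evaluation
at a point takes $\pi_3(\SO(3))$ onto $\pi_3(S^2)$. We show that it can be
nonzero only if every compatible almost complex structure has holomorphic
spheres.

We begin by stating this theorem and comparing it with earlier work. We then
explain the two results from which it follows, and end the introduction with an
application.

\subsection{The main theorem}

\begin{defn}
For an $\om$-compatible almost complex structure $J$, let
$\hbar(J)\in(0,\infty]$ be the infimum of the areas of the nonconstant
$J$-holomorphic spheres. We call $(M,\om)$ {\bf sphere free} if
$\hbar(J)=\infty$ for at least one $J$.
\end{defn}

The following manifolds are sphere free.
\begin{itemize}
\item[(i)] Symplectically aspherical manifolds, that is, those for which $\om$
vanishes on $\pi_2(M)$.
\item[(ii)] K\"ahler manifolds without rational curves. By Clemens \cite{Cl}, a
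very general hypersurface of degree $d\ge2n+1$ in $\CP^{n+1}$ is one. By Moser's
theorem, every smooth hypersurface of such a degree is therefore sphere free.
\item[(iii)] Minimal symplectic $4$-manifolds that are not rational or ruled, for
instance $K3$ surfaces. Indeed, for generic $J$ a simple $J$-sphere has
$c_1\ge1$. Smoothing its singularities gives an embedded symplectic surface $C$
with $c_1(C)\ge1$. By adjunction $C$ is an exceptional sphere or has
$C\cdot C\ge0$, and the latter forces $M$ to be rational or ruled \cite{Liu,MSs}.
\end{itemize}

\begin{theorem}\label{thm:main}
If $(M,\om)$ is sphere free, then for every $k\ge1$ the image of
$\pi_k(\Ham(M,\om))\to\pi_k(\Hh(M))$ is a torsion group.
\end{theorem}

Nothing is assumed about $\pi_1(M)$ or $c_1(M)$. Since fibrations over $S^{k+1}$
are classified by their clutching maps, the theorem can be restated as follows.

\begin{cor}\label{cor:fib}
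Let $P\to S^r$, $r\ge2$, be a Hamiltonian fibration with sphere free fiber $M$.
Then the pullback of $P$ by some map $S^r\to S^r$ of positive degree is fiber
homotopy equivalent to $M\times S^r$.
\end{cor}

The earlier results in this direction that we know concern the cohomology of
$P$. They start from Seidel's representation \cite{Se}. For arbitrary $M$, the
rational cohomology of $P$ is additively that of a product \cite{LMP,Mq,LM}.
Abouzaid--McLean--Smith \cite{AMS} proved this over $\Z$ when $r=2$, and
Bai--Pomerleano--Xu \cite{BPX} treat rationally connected bases. Closest to
Corollary~\ref{cor:fib} is McDuff's theorem \cite{Mq} that, when $r=2$ and
suitable Gromov--Witten invariants vanish, $H^*(P;\Q)$ splits as a ring. There
are related results on the monodromy of weakly exact Lagrangians, due to
Hu--Lalonde--Leclercq \cite{HLL} and, for generalized and loop space homology, to
Porcelli \cite{Po}. What is new in Corollary~\ref{cor:fib} is that it controls
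the whole homotopy type. Proposition~\ref{prop:ex} below gives a group of
infinite rank that is excluded in this way, whereas the invariants of the
cohomology ring lie in a finite dimensional space.

\begin{rmk}\rm
Theorem~\ref{thm:main} settles the question of the image of (\ref{eq:main}) for
sphere free manifolds. We do not prove that the image vanishes before tensoring
with $\Q$, nor do we treat fibrations over a general base. We also do not know
whether it would be enough to assume that the Gromov--Witten invariants vanish.
\end{rmk}

\subsection{Loops and their orbits}

Write $S^1=\R/\Z$, let $LM$ be the free loop space, and let $c:M\to LM$ be the
inclusion of the constant loops. A loop $\ga=\{\ga_t\}$ in $\Hh(M)$ based at the
identity has an {\bf orbit map}
$$
\la_\ga:M\to LM,\qquad \la_\ga(m)(t)=\ga_t(m).
$$
If $\ga$ is generated by a Hamiltonian $H_t$, its Hofer length is
$\int_0^1(\max H_t-\min H_t)\,dt$. The next result holds for every $(M,\om)$.

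\begin{theorem}\label{thm:orb}
Let $\ga$ be a smooth loop in $\Ham(M,\om)$ whose Hofer length is less than
$\hbar(J)/2$ for some $J$. Then
$$
(\la_\ga)_*[M]=c_*[M]\quad\mbox{in }\;H_{2n}(LM;\Q).
$$
\end{theorem}

The usual way to study $\ga$ is to count holomorphic sections of its fibration
over $S^2$. This requires a two parameter family of almost complex structures on
$M$, and such a family may have holomorphic spheres even when $J$ has none. We
work instead with the Floer complex of a perturbation of $\ga$, staying close to
$J$. The cohomology of $LM$ acts on this complex, and a class that vanishes on
the constant loops acts trivially up to homotopy. The homotopy involves negative
powers of the Novikov variable, so that it does not by itself control the leading
term of the action. That control comes from a count of ranks.

The second ingredient is topological.

\begin{prop}\label{prop:top}
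Let $M$ be a closed connected oriented manifold and $\ga$ a loop in $\Hh(M)$
with $(\la_\ga)_*[M]=c_*[M]$ in $H_*(LM;\Q)$. Then $\ga$ has finite order in
$\pi_1(\Hh(M))$.
\end{prop}

For simply connected $M$ this is essentially a theorem of F\'elix--Thomas
\cite{FT}. We need it for all fundamental groups, even when the manifold in
Theorem~\ref{thm:main} is simply connected, and so we give a proof. Together the
two results give a lower bound for Hofer lengths.

\begin{cor}\label{cor:len}
On any closed symplectic manifold, a Hamiltonian loop of infinite order in
$\pi_1(\Hh(M))$ has Hofer length at least $\frac12\sup_J\hbar(J)$.
\end{cor}

A cohomological predecessor is in \cite{Mg}: if $M$ is spherically rational, the
fibration of a sufficiently short loop has the cohomology ring of a product.
Corollary~\ref{cor:len} contains the case $k=1$ of Theorem~\ref{thm:main}. The
other cases follow by applying it to the product of $M$ with a torus.

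\subsection{Spaces of symplectic forms}

Let $\Ss(M,\om)$ be the space of symplectic forms isotopic to $\om$.

\begin{cor}\label{cor:forms}
If $(M,\om)$ is sphere free and $k\ge2$, the rank of $\pi_k(\Ss(M,\om))$ is at
least the rank of the image of $\pi_k(\Diff(M))\to\pi_k(\Hh(M))$.
\end{cor}

\proof{} Moser's argument gives an exact sequence
$$
\pi_k(\Symp(M,\om))\to\pi_k(\Diff(M))\to\pi_k(\Ss(M,\om)),
$$
and $\pi_k(\Symp)=\pi_k(\Ham)$ for $k\ge2$: see \cite{MS}. By
Theorem~\ref{thm:main}, after tensoring with $\Q$ the map from $\pi_k(\Diff(M))$
to $\pi_k(\Hh(M))$ factors through the cokernel of the first arrow. This cokernel
injects into $\pi_k(\Ss(M,\om))\otimes\Q$.\QED

\begin{prop}\label{prop:ex}
Let $n\ge4$ be even, and let $M$ be a smooth, sufficiently ample hypersurface in
an abelian variety of complex dimension $n+1$. Then the image of
$\pi_{n-1}(\Diff(M))\to\pi_{n-1}(\Hh(M))$ has infinite rank. Hence
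$\pi_{n-1}(\Ss(M,\om))$ has infinite rank for every symplectic form $\om$ on $M$.
\end{prop}

\noindent
{\bf Organization of the paper.\,\,} In \S\ref{sec:top} we prove
Proposition~\ref{prop:top} and deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:orb}. The latter is proved in \S\ref{sec:floer}, which can be
read independently. The diffeomorphisms of Proposition~\ref{prop:ex} are
constructed in \S\ref{sec:ex}.

\section{Homotopy equivalences and the free loop space}\label{sec:top}

In \S\ref{ss:doub} and \S\ref{ss:post}, $M$ is any closed connected oriented
manifold, and $N$ is its dimension. Homology is rational unless coefficients are
shown.

\subsection{Doubling loops}\label{ss:doub}

For a loop $y$, let $\psi(y)$ be the loop $t\mapsto y(2t)$. We will use $\psi$ to
isolate the part of the homology of a loop space that comes from homotopy groups.
This is the decomposition by power maps studied in \cite{BFG}.

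\begin{lemma}\label{le:doub}
Let $F$ be the space of contractible based loops in a space $Y$, and let $q>0$.
Then $\psi_*$ is diagonalizable on $H_q(F)$ with eigenvalues among
$2,4,\dots,2^q$. The Hurewicz map identifies $\pi_q(F)\otimes\Q$ with the
eigenspace of $2$.
\end{lemma}

\proof{} By Milnor--Moore \cite{MM}, $H_*(F)$ is the enveloping algebra of the
graded Lie algebra $\pi_*(F)\otimes\Q$, whose elements are primitive. By the
Poincar\'e--Birkhoff--Witt theorem, it is the direct sum over $r$ of the spans of
the graded symmetrized products of $r$ such elements. Now $\psi_*$ is the
coproduct followed by the product. It takes a product of $r$ primitives to a sum
of $2^r$ rearrangements of that product, with Koszul signs. Hence it multiplies a
symmetrized product by $2^r$.\QED

Given $\phi:M\to Y$, let $G(\phi)$ be the space of pairs $(m,y)$, where $y$ is a
contractible loop in $Y$ based at $\phi(m)$. It fibers over $M$ and contains a
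copy of $M$, formed by the constant loops. The map $\psi$ acts fiberwise. By
Lemma~\ref{le:doub} and the Serre spectral sequence, $\psi_*$ is annihilated on
each $H_d(G(\phi),M)$ by a polynomial whose roots are powers of $2$.

On any vector space with such an operator, we call the generalized eigenspace of
$2$ the {\bf linear part}. It is a natural direct summand, and passing to it
preserves exactness. For $G=G(\phi)$, let
$$
P_i(G)=\mbox{the linear part of }H_{N+i}(G,M),
$$
and let $\Ga(G)$ be the space of sections of $G\to M$. This is a union of
components of the space of loops in $\Map(M,Y)$ based at $\phi$, and
$\pi_0\Ga(G)$ is a subgroup of $\pi_1(\Map(M,Y),\phi)$. An element of
$\pi_i\Ga(G)$ is represented by a map
$$
s:(M\times D^i,M\times\p D^i)\to(G,M).
$$
Taking the linear part of the image of the fundamental class defines
$$
h:\pi_i\Ga(G)\to P_i(G),\qquad i\ge0.
$$
This map is natural, and is a homomorphism for $i\ge1$.

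\subsection{The Postnikov tower}\label{ss:post}

Let $\phi_j:M\to M_j$, $j\ge1$, be a Postnikov tower of $M$. Thus
$M_1=K(\pi_1(M),1)$, and $M_j\to M_{j-1}$ is a fibration with fiber
$K(\pi_j(M),j)$. Put $G_j=G(\phi_j)$. For $j\ge2$, let $K_j\subset G_j$ consist
of the pairs whose loop becomes constant in $M_{j-1}$. Then $K_j$ fibers over $M$
with fiber $\Omega K(\pi_j(M),j)$, and $P_i$, $\Ga$ and $h$ are defined for it as
before. There is a fibration sequence
$$
\Ga(K_j)\to\Ga(G_j)\to\Ga(G_{j-1}).
$$

\begin{lemma}\label{le:K}
For all $i\ge0$, the map $h:\pi_i\Ga(K_j)\to P_i(K_j)$ is a homomorphism, and it
becomes an isomorphism after tensoring with $\Q$.
\end{lemma}

\proof{} Put $d=j-1$, let $\pi$ be the local system $\pi_j(M)$ on $M$, and let
$p:K_j\to M$ be the projection. There is a tautological class
$\iota\in H^d(K_j,M;p^*\pi)$, and by obstruction theory $s\mapsto s^*\iota$
identifies the group $\pi_i\Ga(K_j)$ with $H^{d-i}(M;\pi)$.

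By Lemma~\ref{le:doub}, the linear part of the Serre spectral sequence of
$(K_j,M)$ is its bottom row $q=d$. Hence the edge homomorphism
$$
H_{N+i}(K_j,M)\to H_{N+i-d}(M;\pi\otimes\Q),\qquad x\mapsto p_*(\iota\cap x),
$$
is an isomorphism on the linear part and vanishes on the other generalized
eigenspaces. It takes $h(s)$ to the Poincar\'e dual of $s^*\iota$, up to sign.
The lemma follows from Poincar\'e duality with local coefficients.\QED

\begin{lemma}\label{le:G}
For $j\ge2$ and $i\ge1$ there is a diagram with exact rows, commutative up to
sign,
$$
\begin{array}{ccccccccc}
\to&\pi_i\Ga(G_j)&\to&\pi_i\Ga(G_{j-1})&\stackrel{\p}\to&\pi_{i-1}\Ga(K_j)&\to&
\pi_{i-1}\Ga(G_j)\\
&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\to&P_i(G_j)&\to&P_i(G_{j-1})&\stackrel{\p}\to&P_{i-1}(K_j)&\to&P_{i-1}(G_j)
\end{array}
$$
whose vertical arrows are $h$. Moreover $h:\pi_i\Ga(G_j)\otimes\Q\to P_i(G_j)$
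is an isomorphism for all $i,j\ge1$.
\end{lemma}

\proof{} Consider the map of pairs $(G_j,K_j)\to(G_{j-1},M)$ over $M$. The
homotopy groups of the fibers of $K_j$, $G_j$ and $G_{j-1}$ form short exact
sequences. So by Lemma~\ref{le:doub}, this map is an isomorphism on the linear
part of the relative homology of each fiber. Comparing Serre spectral sequences,
we see that it is an isomorphism on the linear part of the relative homology of
the total spaces.

The lower row is now the linear part of the homology sequence of the triple
$(G_j,K_j,M)$. The upper row is the homotopy sequence of the pair
$(\Ga(G_j),\Ga(K_j))$. The diagram commutes because $h$ is also defined on the
relative homotopy groups, by the same formula.

The fibers of $G_1$ are weakly contractible, so the last assertion is trivial for
$j=1$. It follows for all $j$ from Lemma~\ref{le:K} and the five lemma.\QED

\proof{ of Proposition~\ref{prop:top}} Write $\la=\la_\ga$. Evaluation at $t=0$
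takes $\la_*[M]$ to $[M]$, so this class is nonzero. Since it equals $c_*[M]$,
the image of $\la$ lies in the component $G(\id)$ of contractible loops. The
orbit map $\la^r$ of the $r$-fold iterate of $\ga$ is the composite of $\la$ with
$y(t)\mapsto y(rt)$, a map that fixes the constant loops. Hence
$\la^r_*[M]=0$ in $H_N(G(\id),M)$. If $\la_j\in\pi_0\Ga(G_j)$ is the image of
$\la$, we conclude that
$$
h(\la_j^r)=0\qquad\mbox{for all }j,r\ge1.
$$

We show by induction that $\la_j$ has finite order. This is clear for $j=1$.
Suppose that $\la_{j-1}^r=1$. Then $\la_j^r$ is the image of some
$a\in\pi_0\Ga(K_j)$, and $h(a)$ maps to zero in $P_0(G_j)$. Thus
$h(a)\in\p P_1(G_{j-1})$. By Lemmas~\ref{le:K} and \ref{le:G}, a positive
multiple of $a$ lies in $\p\,\pi_1\Ga(G_{j-1})$. Therefore a power of $\la_j^r$
is trivial.

For $j>N+1$ the map $\pi_1(\Hh(M))\to\pi_1(\Map(M,M_j),\phi_j)$ is injective, by
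obstruction theory. Hence $\ga$ has finite order.\QED

\subsection{From loops to spheres}

\proof{ of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:orb}} The case $k=1$
is Corollary~\ref{cor:len}. Let $k\ge2$, and represent $\alpha\in\pi_k(\Ham)$ by
a smooth family of based loops parametrized by $S^{k-1}$. Pull this family back
by a smooth map $T^{k-1}\to S^{k-1}$ of degree one. We obtain loops $\ga^x$,
$x\in T^{k-1}$, generated by Hamiltonians $H^x_t$ of mean zero.

Give $M'=M\times T^{k-1}\times T^{k-1}$ the form $\om+\sum dx_i\wedge dy_i$. It
is sphere free, as one sees by using a product almost complex structure. Up to a
sign in the last entry, the Hamiltonian $(m,x,y)\mapsto H^x_t(m)$ generates the
isotopy
$$
(m,x,y)\mapsto\bigl(\ga^x_t(m),\,x,\,y+F_t(m,x)\bigr),\qquad
F_t(m,x)=\int_0^t(\p_xH^x_\tau)(\ga^x_\tau(m))\,d\tau .
$$
Its time one map $(m,x,y)\mapsto(m,x,y+F_1)$ is symplectic, so $F_1$ does not
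depend on $m$. The mean of $F_1$ over $M$ is zero, because each $\ga^x_\tau$
preserves volume. Hence $F_1=0$, and the isotopy is a loop in $\Ham(M')$.

By the case $k=1$, the $r$-fold iterate of this loop contracts in $\Hh(M')$ for
some $r\ge1$. Restrict the contraction to $y=0$ and project it to $M$. This shows
that the composite
$$
T^{k-1}\to S^{k-1}\stackrel{r\alpha}\longrightarrow\Omega\Hh(M)
$$
is null homotopic. The suspension of $T^{k-1}\to S^{k-1}$ has a right homotopy
inverse, since the suspension of a torus is a wedge of spheres. Therefore
$r\alpha=0$ in $\pi_k(\Hh(M))$.\QED

\section{Floer homology and the orbit map}\label{sec:floer}

\subsection{Preliminaries}\label{ss:prel}

We define $X_F$ by $\om(X_F,\cdot)=-dF$. A {\bf datum} is a pair $(F_t,I_t)$,
$t\in S^1$, consisting of a Hamiltonian with nondegenerate $1$-periodic orbits
and a family of compatible almost complex structures. A {\bf homotopy} between
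data $(F^\pm,I^\pm)$ is a family $(F_{s,t},I_{s,t})$ that equals them for
$\pm s\gg0$. We consider solutions $u:\R\times S^1\to M$ of
\begin{equation}\label{eq:floer}
\p_su+I_{s,t}\bigl(\p_tu-X_{F_{s,t}}(u)\bigr)=0
\end{equation}
whose energy $e(u)=\iint|\p_su|^2$ is finite. Solutions for a constant homotopy
are called {\bf trajectories}. Each solution converges exponentially to orbits
$x_\pm$, and
\begin{equation}\label{eq:en}
e(u)=\Ee(u)+\iint(\p_sF)(u)\,ds\,dt,
\end{equation}
where
$$
\Ee(u)=\int u^*\om+\int_0^1\bigl(F^-_t(x_-(t))-F^+_t(x_+(t))\bigr)\,dt .
$$
The quantity $\Ee$ is constant in families and additive under breaking.

We use the following standard counts of isolated solutions \cite{Fl,HS,SZ}.
\begin{itemize}
\item[(a)] Trajectories modulo translation define a differential $\p$ on the
$\Z/2$-graded module generated by the orbits.
\item[(b)] Solutions for a homotopy define a chain map $\Phi$. A path from the
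concatenation of a homotopy and its reverse to the constant homotopy defines a
chain homotopy between the composite of the two maps and the identity.
\item[(c)] Let $p(y)=\bigl(g_j(y(j/\ell))\bigr)_{j=1}^\ell\in M^\ell$ for a loop
$y$, where the $g_j$ are fixed diffeomorphisms of $M$. Let $\zeta:Z\to M^\ell$ be
a smooth map from a compact oriented manifold of codimension $2n$, such that
$\zeta(\p Z)$ avoids the closure of the set of points $p(u(s,\cdot))$ that occur.
The pairs $(u,z)$, where $u$ is a trajectory and $p(u(0,\cdot))=\zeta(z)$, define
a chain map $A$. The triples $(u,s,z)$, where $u$ is a solution for a homotopy
and $p(u(s,\cdot))=\zeta(z)$, define a chain homotopy between $A\Phi$ and
$\Phi A$.
\end{itemize}
Item (c) is the usual cap product \cite{Fl,PSS}, with $\ell$ marked points on a
circle in place of one. For the action of loop space cohomology in general, see
\cite{Vi}.

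Each of these identities comes from counting the ends of one dimensional moduli
spaces, and holds separately for each value of $\Ee$. It requires only that the
solutions involved be regular and that no bubbling occur among them. In
particular no hypothesis on $c_1$ is needed once bubbling is excluded. Regularity
is achieved by arbitrarily small perturbations of $I_t$, of the homotopies, and
finally of $\zeta$: see \cite{FHS}. If $F$ is independent of $s$ it is enough to
perturb $I$, because the solutions of zero energy are then automatically regular.
Signs are given by the usual coherent orientations \cite{FH}. These depend only
on the linearized operators, so that a Hamiltonian loop acting on the data
preserves them.

\subsection{Small Hamiltonians}

Fix $J$ and use the metric $\om(\cdot,J\cdot)$. Fix also a Morse function $f$
whose gradient flow is Morse--Smale. For small $\eps>0$, the $1$-periodic orbits
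of $\eps f$ are the critical points of $f$, and they are nondegenerate.

\begin{lemma}\label{le:small}
Let $\eta>0$, and let $v$ solve (\ref{eq:floer}) with $F=\eps f$.
\begin{itemize}
\item[(i)] For each $\kappa$ there is $\delta>0$ such that $|dv|\le\eta$
everywhere, provided that $\|I\|_{C^3}\le\kappa$, $\eps\le\delta$ and
$e(v)\le\delta$.
\item[(ii)] Let $E'<\hbar(J)$. For all sufficiently small $\eps$, we have
$|dv|\le\eta$ everywhere, provided that $I=J$ and $e(v)\le E'$.
\end{itemize}
\end{lemma}

\proof{} Otherwise there are solutions $v_i$ with $\eps_i\to0$ and, after
translation, with $|dv_i|>\eta$ somewhere on $\{0\}\times S^1$. In case (i) we
also have $e(v_i)\to0$, and we may assume that the almost complex structures
converge in $C^2$ on compact sets. Either a nonconstant sphere bubbles off, or a
subsequence converges in $C^1$ on compact sets to a nonconstant solution with
$F=0$. In both cases the limit has positive energy, at most $\limsup e(v_i)$.
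This is impossible in case (i). In case (ii), removal of singularities gives a
nonconstant $J$-sphere of area at most $E'$, which is again impossible.\QED

\begin{lemma}\label{le:morse}
Let $E'<\hbar(J)$. For all sufficiently small $\eps$, every trajectory of
$(\eps f,J)$ of energy at most $E'$ is a negative gradient line of $\eps f$, and
is regular.
\end{lemma}

\proof{} By Lemma~\ref{le:small}(ii) we may assume that $|dv|\le\eta$ and
$\eps\le\eta$, with $\eta$ as small as we wish. Let $\nabla$ be a Hermitian
connection on $TM$ and put $\xi=\p_tv$. The constants $C$ below depend only on
$M$, $J$, $\nabla$ and $f$. Differentiating (\ref{eq:floer}) in $t$ gives
$|\nabla_s\xi+J\nabla_t\xi|\le C\eta|\xi|$. Integration by parts, which produces
a curvature term bounded by $C\eta^2|\xi|^2$, then gives
$$
\iint|\nabla_s\xi|^2+|\nabla_t\xi|^2\le C\eta^2\iint|\xi|^2 .
$$
Each loop $v(s,\cdot)$ lies in one of finitely many coordinate charts, and in
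that chart $\xi$ has mean zero. So the Poincar\'e inequality gives
$$
\int_0^1|\xi|^2dt\le C\int_0^1|\nabla_t\xi|^2dt+C\eta^2\int_0^1|\xi|^2dt .
$$
For small $\eta$ these two inequalities force $\xi=0$. Gradient lines of a
Morse--Smale flow are regular solutions of (\ref{eq:floer}) for small $\eps$, by
\cite[\S7]{SZ}.\QED

\subsection{Comparing ranks}

Let $\La_0$ be the ring of series $\sum c_iT^{a_i}$ with $c_i\in\Q$, $a_i\ge0$
and $a_i\to\infty$. It is a local domain with residue field $\Q$. Fix numbers
$E>4L>0$ and put $R=\La_0/T^E\La_0$. By a complex we mean a $\Z/2$-graded free
$R$-module $C$ of finite rank with a differential. We write
$\overline C=C\otimes_R\Q$ for its reduction.

The next lemma bounds the inverse of a comparison map by means of the valuation.
For units in quantum homology, such an argument is used in \cite{Mg}, following
Seidel.

\begin{lemma}\label{le:alg}
Let $C_0$ and $C_1$ be complexes such that $C_0=\overline C_0\otimes R$ and
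$$
\dim H(\overline C_0)=\dim H(\overline C_1).
$$
Let $\Phi:C_0\to C_1$, $\Psi:C_1\to C_0$ and $A:C_1\to C_1$ be chain maps.
Suppose that $\Psi\Phi$ is homotopic to $T^{2L}\,\id$ and that $A\Phi$ is null
homotopic. Then $A$ induces the zero map on $H(\overline C_1)$.
\end{lemma}

\proof{} Call the common dimension $b$. Whenever a matrix entry of a differential
is a unit, we can split off a contractible summand of rank two. So after passing
to homotopy equivalent complexes, we may assume that $C_0=R^b$ with zero
differential, and that $C_1=R^b$ with a differential $d$ whose reduction is zero.
The hypotheses become identities between $b\times b$ matrices:
$$
\Psi\Phi=T^{2L},\qquad d\,\Phi=0,\qquad A\Phi=dK\quad\mbox{for some }K.
$$
Lift $\Phi$ and $\Psi$ to $\La_0$. Then $\Psi\Phi=T^{2L}U$, where
$U\equiv1$ modulo $T^{E-2L}$ is invertible. Put $\Phi'=U^{-1}\Psi$, so that
$\Phi'\Phi=T^{2L}$. Since the matrices are square and $\La_0$ is a domain, we
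also have $\Phi\Phi'=T^{2L}$. Hence, over $R$,
$$
T^{2L}d=d\,\Phi\Phi'=0,\qquad T^{4L}A=T^{2L}dK\Phi'=0 .
$$
Because $T^{4L}\ne0$ in $R$, no entry of $A$ is a unit. Thus the reduction of
$A$ is zero.\QED

\subsection{Proof of Theorem~\ref{thm:orb}}

Let $H_t$ generate $\ga$, and write $\la=\la_\ga$.\medskip

\noindent{\bf Step 1: the data.}
After adding a function of $t$ to $H_t$, we can choose numbers with
$$
\int_0^1\max|H_t|\,dt<L,\qquad 4L<E<E'<\hbar(J).
$$
By Gromov compactness, $J$ has a contractible neighborhood $\Uu$ in the space of
compatible almost complex structures, no member of which has a nonconstant sphere
of area at most $E'$.

Fix a homotopy of almost complex structures from $J$ to $\ga_t^*J$, together with
paths as in \S\ref{ss:prel}(b) for its two concatenations with its reverse. These
need not stay in $\Uu$. Let $\kappa$ exceed the supremum of the $C^3$-norms of
all the families involved. Take $\eta$ smaller than the injectivity radius $\rho$
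of $M$, and let $\delta$ be given by Lemma~\ref{le:small}(i). Now choose
$\eps\le\delta$ so small that Lemma~\ref{le:morse} applies and
$$
2\eps\max|f|<\min(\delta/2,\,E'-E),\qquad
\int_0^1\max|H_t|\,dt+4\eps\max|f|<L .
$$
Our two data are
$$
D_0=(\eps f,J),\qquad D_1=(H_t+\eps f\circ\ga_t^{-1},\,I_t).
$$
Here $I_t\in\Uu$ is generic, and so close to $J$ that the bound $\kappa$ survives
when $\ga_t^*J$ is replaced by $\ga_t^*I_t$. As in \cite{Se}, the substitution
$u(s,t)=\ga_t(v(s,t))$ identifies the trajectories $u$ of $D_1$ with the
trajectories $v$ of
$$
D_1'=(\eps f,\,\ga_t^*I_t),
$$
and it preserves energy.

The orbits of all three data are labelled by the critical points of $f$. To a
solution whose ends have labels $q_\pm$ we assign the {\bf weight}
$$
w=\Ee-\eps\bigl(f(q_-)-f(q_+)\bigr).
$$
It is additive under breaking. For a solution $v$ with Hamiltonian $\eps f$ it
equals $\int v^*\om$, and corresponding trajectories of $D_1$ and $D_1'$ have the
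same weight. If moreover $\|I\|_{C^3}\le\kappa$, there is a gap:
\begin{equation}\label{eq:gap}
\mbox{either}\quad w(v)=0\ \mbox{ and }\ |dv|\le\eta,\qquad\mbox{or}\quad
w(v)>\delta/2 .
\end{equation}
Indeed, if $e(v)>\delta$ then $w(v)>\delta/2$. If $e(v)\le\delta$, then
$|dv|\le\eta$, so the loops $v(s,\cdot)$ can be contracted along geodesics to the
points $v(s,0)$. Hence $\int v^*\om=0$.\medskip

\noindent{\bf Step 2: comparison of $D_0$ and $D_1$.}
Define complexes $C_0$ and $C_1$ over $R$ by counting each trajectory of $D_0$
and $D_1$ with the factor $T^w$. The exponents are nonnegative by
(\ref{eq:gap}). Only trajectories of energy less than $E'$ contribute, so there
is no bubbling. By Lemma~\ref{le:morse}, $C_0$ is the Morse complex of $f$
tensored with $R$.

Join $D_0$ to $D_1$ by a homotopy that interpolates linearly and monotonically
between the Hamiltonians, and whose almost complex structures lie in $\Uu$.
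Perturb it slightly to make it regular. By (\ref{eq:en}), the solutions for this
homotopy and for its reverse satisfy $e\le w+L$. Counting them with the factor
$T^{w+L}$ gives chain maps $\Phi:C_0\to C_1$ and $\Psi:C_1\to C_0$.

The concatenation can be deformed to the constant homotopy at $D_0$, keeping the
almost complex structures in $\Uu$ and the total variation of the interpolation
parameter at most $2$. The solutions that occur satisfy $e\le w+2L$, and we count
them with the factor $T^{w+2L}$. In all these counts the exponent is nonnegative,
and an exponent less than $E$ forces the energy to be less than $E'$. So
\S\ref{ss:prel}(b) applies over $R$, and $\Psi\Phi$ is homotopic to
$T^{2L}\,\id$.\medskip

\noindent{\bf Step 3: comparison of $D_0$ and $D_1'$.}
The differential of $\overline C_1$ counts the trajectories of $D_1'$ of weight
zero. Join $D_0$ to $D_1'$ by keeping the Hamiltonian $\eps f$ fixed and using
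small perturbations of the families chosen in Step~1, and count only solutions of
weight zero. By (\ref{eq:gap}), these have bounded derivatives and can break only
into solutions of weight zero. Hence we obtain a chain homotopy equivalence
$$
\Theta:\overline C_0\to\overline C_1 .
$$
In particular $\dim H(\overline C_0)=\dim H(\overline C_1)$.\medskip

\noindent{\bf Step 4: the cap product.}
Let $a\in H^{2n}(LM,c(M);\Q)$. We claim that $\langle a,\la_*[M]\rangle=0$.

Consider the loops $\la(m)$, the loops $u(s,\cdot)$ on the solutions of Step~2
with exponent less than $E$, and the loops $t\mapsto\ga_t(v(s,t))$ on the
solutions of weight zero in Step~3. Since there is no bubbling, their speeds are
uniformly bounded. Put $p(y)=(y(j/\ell))_{j=1}^\ell$. For large $\ell$, the map
$p$ takes all these loops into the compact set $Q\subset M^\ell$ of cyclic
sequences in which consecutive points are at distance at most $\rho/2$.

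Let $W\supset Q$ be the open set where these distances are less than $\rho$.
Joining consecutive points by geodesics defines a map $g:W\to LM$. It takes the
diagonal $\Delta\cong M$ to the constant loops, and for large $\ell$ the
composite $g\circ p\circ\la$ is homotopic to $\la$.

Choose a compact manifold with boundary $V\subset W$ whose interior contains $Q$,
and remove from it a small open tubular neighborhood $\nu$ of $\Delta$. By
Lefschetz duality, $g^*a\in H^{2n}(V,\Delta;\Q)$ corresponds to a class in
$H_*(V\setminus\nu,\p V;\Q)$. By Thom's theorem, after multiplying $a$ by a
positive integer, this class is represented by a smooth map $\zeta$ of a compact
oriented manifold $Z$. Thus $\zeta(Z)$ misses $\Delta$, $\zeta(\p Z)$ misses $Q$,
and the intersection number of $\zeta$ with $p\circ\la:M\to Q$ is
$\pm\langle a,\la_*[M]\rangle$. A small perturbation of $\zeta$ keeps these
properties and makes $\zeta$ transverse to all the evaluation maps in
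\S\ref{ss:prel}(c).

Let $A:C_1\to C_1$ be the chain map defined by $p$ and $\zeta$, with trajectories
again counted with the factor $T^w$. The corresponding map on $C_0$ is zero,
because $p$ takes the loops on a gradient line into $\Delta$. Therefore $A\Phi$
is null homotopic. By Steps~2 and~3 and Lemma~\ref{le:alg}, $A$ induces zero on
$H(\overline C_1)$.

On the other hand, in terms of $D_1'$ the constraint that defines $A$ is
$$
\bigl(\ga_{j/\ell}(v(0,j/\ell))\bigr)_{j=1}^\ell=\zeta(z).
$$
Apply \S\ref{ss:prel}(c) with this constraint to the homotopy of Step~3. It shows
that, on homology, $\Theta$ conjugates the reduction of $A$ to the operator on
$\overline C_0$ that counts gradient lines $v$ with $p(\la(v(0)))=\zeta(z)$. This
is the Morse theoretic cap product with $\la^*a$. It takes the fundamental class
to $\pm\langle a,\la_*[M]\rangle$ times the class of a point. The claim follows.

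Since $a$ was arbitrary, $\la_*[M]$ lies in $c_*H_{2n}(M;\Q)$. Evaluating loops
at $t=0$ shows that it equals $c_*[M]$.\QED

\section{Twisting along spheres}\label{sec:ex}

\begin{lemma}\label{le:twist}
Let $n\ge4$ be even, and let $M=M_0\#(S^n\times S^n)$, where $M_0$ is closed and
oriented and $\pi_1(M_0)$ contains an element $g$ of infinite order. Then the
image of $\pi_{n-1}(\Diff(M))\to\pi_{n-1}(\Hh(M))$ has infinite rank.
\end{lemma}

\proof{} We first construct invariants. Put $Y=M_0\vee S^n$, and let $r:M\to Y$
pinch the neck of the connected sum and project $S^n\times S^n$ to its first
factor. Let $B=\{x_0\}\times S^n$ be a fiber disjoint from the neck, so that
$B=r^{-1}(x_0)$. Restricting to $B$ and composing with $r$ gives a homomorphism
$$
\pi_{n-1}(\Hh(M))\to\pi_{n-1}(\Map(S^n,Y),x_0)=\pi_{2n-1}(Y)\oplus\pi_{n-1}(Y).
$$
The universal cover of $Y$ contains one copy of $S^n$ for each element of
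$\pi_1(M_0)$, and we base it at the lift of $x_0$ in the copy labelled $1$.
Project to $\pi_{2n-1}(Y)$, collapse the universal cover onto the copy labelled
$g^j$, and take the Hopf invariant. This defines homomorphisms
$$
\chi_j:\pi_{n-1}(\Hh(M))\to\Z,\qquad j\ge1 .
$$

Next we construct diffeomorphisms. Take two parallel spheres $S^n\times\{y_1\}$
and $S^n\times\{y_2\}$, and join them by a thin tube along an arc that represents
$g^i$ and misses $B$. The result is an embedded sphere $\Sigma_i$ with trivial
normal bundle that meets $B$ transversally in two points $v_1,v_2$. Choose a
tubular neighborhood $S^n\times D^n$ of $\Sigma_i$ that meets $B$ in the two
discs $\{v_1,v_2\}\times D^n$.

The group $\pi_{2n-2}(\SO(n))$ is finite and $n$ is even. So there is a smooth
map $\sigma:D^{n-1}\times D^n\to\SO(n+1)$, equal to the identity near the
boundary, whose image $\beta\in\pi_{2n-1}(S^n)$ has nonzero Hopf invariant. The
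diffeomorphisms
$$
(v,y)\mapsto(\sigma(s,y)v,\,y),\qquad s\in D^{n-1},
$$
extended by the identity, define a class $\theta_i\in\pi_{n-1}(\Diff(M))$.

The associated map $D^{n-1}\times B\to Y$ is constant outside two copies of
$D^{n-1}\times D^n$. On these it represents, up to sign, the composite of $\beta$
with $r|_{\Sigma_i}$, where $\Sigma_i$ is based at $v_1$ and at $v_2$
respectively. Lift $r|_{\Sigma_i}$ to the universal cover and count the preimages
of the lifts of $x_0$. With the first base point, the lift has degree $\pm1$ onto
the spheres labelled $1$ and $g^i$, and degree zero onto the others. With the
second, the same holds for the labels $g^{-i}$ and $1$. Hence for $i,j\ge1$ the
number $\chi_j(\theta_i)$ is nonzero exactly when $i=j$, and the images of the
$\theta_i$ are linearly independent.\QED

\proof{ of Proposition~\ref{prop:ex}} By the Lefschetz theorem,
$\pi_1(M)=\Z^{2n+2}$ and $\pi_2(M)=0$. In particular every symplectic form on $M$
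is sphere free. A sufficiently ample linear system has a member with the
singularity
$$
z_0^3+z_1^7+z_2^2+\dots+z_n^2=0,
$$
so its smooth members contain the Milnor fiber of this singularity. The Milnor
fiber is parallelizable and $(n-1)$-connected. Since $n$ is even, its
intersection form is, up to sign, that of the surface singularity $E_{12}$,
namely the sum of $E_8$ and two hyperbolic planes. By the Whitney trick, a
hyperbolic plane is represented by two embedded spheres with trivial normal
bundles that meet transversally in one point. Hence $M$ has a connected summand
$S^n\times S^n$. Now apply Lemma~\ref{le:twist} and
Corollary~\ref{cor:forms}.\QED

\end{document}
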